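\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\stmod}{\underline{mod}}
\DeclareMathOperator{\sthom}{\underline{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Representation-finite blocks of finite group schemes]
{The structure of the representation-finite blocks of finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
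We show that a block of a finite group scheme over an algebraically closed
field has finite representation type if and only if it is a Nakayama algebra
or is Morita equivalent to a cyclic block of a finite group, and we determine
which of these blocks have a $d$-cluster-tilting module. We also show that
support varieties do not detect finite representation type: in every odd
characteristic there is a wild block of complexity one.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A
\emph{block} of a finite group scheme $G$ over $k$ is a ring-indecomposable
direct factor of the group algebra $kG$. The group algebras in question are
precisely the finite-dimensional cocommutative Hopf algebras over $k$. A block
has \emph{complexity at most one} if each of its modules has a projective
resolution with terms of bounded dimension. This holds for every block of
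finite representation type.

For finite groups, the blocks of finite representation type are the
\emph{cyclic blocks}, that is, those with a cyclic defect group, and they are
Morita equivalent to Brauer tree algebras \cite{dade,janusz,kupisch}. When $p$
is odd, they are also the blocks of complexity at most one. Finite group
schemes have no comparable theory of defect groups, and two basic questions
arise. What is the structure of a representation-finite block? And, for $p$
odd, is every block of complexity one representation-finite? Answers are known
for several classes of group schemes, recalled below, but to our knowledge both
questions have remained open in general. This note answers them.

We write $G^0$ for the connected component of $G$. Our results are the
following.

\begin{thm}\label{finite}
Let $G$ be a finite group scheme over $k$, and $B$ a block of $kG$ of finite
representation type.
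\begin{itemize}
\item[(a)] If every $B$-module is projective over $kG^0$, then $B$ is Morita
equivalent to a cyclic block of a finite group.
\item[(b)] Otherwise, $B$ is a Nakayama algebra.
\end{itemize}
If $p$ does not divide $|G(k)|$, and in particular if $G$ is infinitesimal,
then $B$ is a Nakayama algebra in both cases.
\end{thm}

\begin{thm}\label{wild}
Let $p$ be odd. There is a finite group scheme $G$ of order $p^5$, with $G^0$
of height one and $|G(k)|=p$, which has a block $B$ Morita equivalent to
\[
\Lambda=k\langle x,y\rangle/(x^p,\; y^p+x^{p-1},\; xy-yx-x^2-xyx).
\]
The block $B$ is of wild representation type and has complexity one. Every
indecomposable non-projective $B$-module is periodic.
\end{thm}

An algebra is \emph{$d$-representation-finite} if it has a $d$-cluster-tilting
module in the sense of Iyama \cite{iyama}. For blocks of finite representation
type, Theorem~\ref{finite} turns this into a numerical condition.

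\begin{cor}\label{drf}
Let $B$ be a non-simple representation-finite block of a finite group scheme,
with $n$ simple modules, and let $d\ge2$. Then $B$ is
$d$-representation-finite if and only if at least one of the following holds.
\begin{itemize}
\item[(a)] $B$ is a Nakayama algebra of Loewy length $\ell$, and $\ell(d-1)+2$
divides $2n$ or $n\cdot\gcd(d+1,2(\ell-1))$.
\item[(b)] $B$ is Morita equivalent to a block of a finite group with defect
group of order $p$, and either $(n,d)=(p-1,2p-3)$ or
$(p,n,d)\in\{(7,3,2),(7,6,2)\}$.
\end{itemize}
\end{cor}

\begin{rmk}
By Theorem~\ref{finite}, the stable Auslander--Reiten quiver of a non-simple
representation-finite block with $n$ simple modules is of the form
$\Z A_m/\langle\tau^n\rangle$. Thus the M\"obius algebras and the algebras of
tree class $D$ or $E$ never occur as blocks of finite group schemes.
\end{rmk}

The closest earlier results are due to Farnsteiner and Voigt. For restricted
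Lie algebras, that is, for group schemes of height one, a block of complexity
one is a Nakayama algebra \cite{f95}. The group schemes for which the whole
algebra $kG$ is representation-finite are described in \cite{fv00}, and the
representation-finite blocks of Frobenius kernels of smooth groups in
\cite{f05}. Theorem~\ref{finite} makes no assumption on $G$ or on its other
blocks. For an arbitrary finite group scheme, blocks of complexity at least
three are wild \cite{f07}. Theorem~\ref{wild} shows that wild blocks already
occur in complexity one.

Erdmann and Holm \cite{eh08} proved that a $d$-representation-finite
self-injective algebra has complexity at most one. For finite groups in odd
characteristic, this reduces the study of $d$-cluster-tilting modules to cyclic
blocks. The $d$-representation-finite Brauer tree algebras are determined in
\cite{dk}, and blocks of finite groups are treated in \cite{kringeland}. By
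Theorem~\ref{wild}, the same reduction is not available for group schemes, and
we do not determine their $d$-representation-finite blocks of infinite
representation type. Nor do we know whether an infinitesimal group scheme can
have a wild block of complexity one.

\section{Preliminaries}

All algebras are finite-dimensional over $k$, all modules are
finite-dimensional left modules, and subgroups are closed subgroup schemes. A
\emph{Nakayama algebra} is an algebra whose indecomposable projective and
indecomposable injective modules are uniserial. A module $M$ is
\emph{$d$-cluster-tilting} if each of the conditions
\[
\Ext^i(M,X)=0\ \text{ for } 0<i<d,\qquad\qquad
\Ext^i(X,M)=0\ \text{ for } 0<i<d
\]
is equivalent to $X\in\add M$.

Let $B$ be self-injective. We denote by $\Omega$ the syzygy functor and by
$\tau$ the Auslander--Reiten translation on the stable category $\stmod B$.
Then $\tau$ is the composite of $\Omega^2$ with the twist by a Nakayama
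automorphism of $B$. We abbreviate $[X,Y]=\dim_k\sthom_B(X,Y)$, and put
$\delta_{X,Y}=1$ if $X\simeq Y$ and $\delta_{X,Y}=0$ otherwise.

\begin{lma}\label{mesh}
Let $X$ and $Y$ be indecomposable non-projective $B$-modules, and let
$0\to\tau X\to E\to X\to0$ be almost split. Then
\begin{align}
[Y,\tau X]-[Y,E]+[Y,X]&=\delta_{Y,X}+\delta_{Y,\Omega X},\label{mesh1}\\
[\tau X,Y]-[E,Y]+[X,Y]&=\delta_{Y,\tau X}+\delta_{Y,\Omega^{-1}\tau X}.
\label{mesh2}
\end{align}
\end{lma}

\begin{proof}
In the exact sequence
\[
\sthom(Y,\Omega E)\to\sthom(Y,\Omega X)\to\sthom(Y,\tau X)\to\sthom(Y,E)\to
\sthom(Y,X),
\]
the cokernels of the first and the last map have dimensions
$\delta_{Y,\Omega X}$ and $\delta_{Y,X}$, by the almost split property. This
gives \eqref{mesh1}, and \eqref{mesh2} is dual.
\end{proof}

\begin{prop}[{\cite{riedtmann,blr}, see also \cite[Section~2]{asashiba}}]
\label{type}
Let $B$ be a ring-indecomposable self-injective algebra of finite
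representation type with $n$ simple modules and $\rad^2B\ne0$. The stable
Auslander--Reiten quiver of $B$ is isomorphic to
$\Z\Delta/\langle\sigma\tau^{-r}\rangle$, where $\Delta$ is a simply laced
Dynkin diagram, $r\ge1$, and $\sigma$ is an automorphism of $\Z\Delta$ of
finite order. If $\Delta$ has $m$ vertices and Coxeter number $h$, then
$n=rm/(h-1)$.
\end{prop}

In this situation, the length of every $\tau$-orbit is a multiple of $r$. Note
also that $h-1=m$ in type $A$, whereas $h-1>m$ in types $D$ and $E$.

We refer to \cite[Part~I]{jantzen} for the following facts about a finite group
scheme $G$. The algebra $kG$ is self-injective, and free as a left and as a
right module over $kH$ for every subgroup $H$. It has a Nakayama automorphism
of the form
\begin{equation}\label{nakayama}
\nu(a)=\textstyle\sum\chi(a_{(1)})a_{(2)}
\end{equation}
for a character $\chi$ of $G$. In particular, $\nu(kH)=kH$ for every subgroup
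$H$. We have $G=G^0\rtimes G(k)$, so $kG$ is a skew group algebra over $kG^0$.
Hence the restriction of a simple $kG$-module to $kG^0$ is a direct sum of
$G(k)$-conjugates of one simple module. The Frobenius kernels
$1=G_{(0)}\subset G_{(1)}\subset\cdots$ are normal in $G$, they are eventually
equal to $G^0$, and each $G_{(j)}/G_{(j-1)}$ has height at most one.

If $N$ is normal in $G$, then $G$ acts on $kN$ by conjugation. For a $G$-stable
ideal $J$ of $kN$ we have $J\,kG=kG\,J$, so $JM$ is a submodule of $M$ for
every $kG$-module $M$. The annihilator in $kN$ of a $kG$-module is $G$-stable,
and so is the right annihilator of a $G$-stable ideal.

The next lemma is a standard consequence of finite generation of cohomology;
compare \cite{f95,f13} for part~(b).

\begin{lma}\label{period}
Let $M$ be a $kG$-module of complexity at most one.
\begin{itemize}
\item[(a)] There is an integer $c>0$ such that $\Omega^cM\simeq M$ in
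$\stmod kG$.
\item[(b)] If $M$ is projective over $kH$, where $H$ is a normal subgroup such
that $G/H$ has height at most one, then one can take $c=2$.
\end{itemize}
\end{lma}

\begin{proof}
We may assume that $M$ is not projective. Put $X=kG/\rad kG$ and
$V=\Ext^*_{kG}(M,X)$. By \cite[Theorem~1.1]{fs97}, $V$ is a finitely generated
module over the finitely generated commutative algebra
$H^{\mathrm{ev}}(G,k)$. Its homogeneous components have bounded dimension. By
graded Noether normalisation, $V$ is therefore finitely generated over
$k[\zeta]$ for some homogeneous class $\zeta$ of degree $c>0$.

In case (b), the Lyndon--Hochschild--Serre spectral sequence collapses to an
isomorphism $V\simeq H^*(G/H,\Hom_{kH}(M,X))$ of $H^*(G/H,k)$-modules. As $G/H$
has height at most one, this module is finitely generated over the subalgebra
generated by $H^2(G/H,k)$; see \cite{fp86} or \cite[Theorem~1.5]{fs97}. Since
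$k$ is infinite, $\zeta$ can then be chosen of degree $2$.

Multiplication by $\zeta$ on $V$ is bijective in all large degrees, and it is
induced by the morphism $\zeta\otimes M:\Omega^cM\to M$. The cone $Z$ of this
morphism thus satisfies $\Ext^i_{kG}(Z,X)=0$ for large $i$. So $Z$ has finite
projective dimension, and is zero in $\stmod kG$.
\end{proof}

Friedlander and Pevtsova \cite[Theorem~4.11]{fp05} identify the projectivised
support variety of a $kG$-module $M$, naturally in $G$, with the space of
$p$-points at which $M$ is not projective. Every $p$-point factors through an
abelian subgroup. Hence the support variety of $M$ is the union of the images
of the support varieties of its restrictions to abelian subgroups. Since the
dimension of the support variety is the complexity, we obtain the following.

\begin{prop}\label{detect}
Let $H_1,\ldots,H_s$ be subgroups of $G$ such that every abelian subgroup of
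$G$ is contained in one of them. If a $kG$-module has complexity at most one
over each $kH_i$, then it has complexity at most one over $kG$.
\end{prop}

\section{Proof of Theorem~\ref{finite}}

Part (a) is the classical Fong--Reynolds reduction, which we recall. Assume
that every $B$-module is projective over $kG^0$, and let $S$ be a simple
$B$-module. The restriction of $S$ to $kG^0$ is semisimple and projective, so
there is a block $b=e\,kG^0$ which is a full matrix algebra and satisfies
$eS\ne0$. Let $\Gamma\subset G(k)$ be the stabiliser of the block idempotent
$e$, and $\varepsilon$ the sum of the distinct $G(k)$-conjugates of $e$. Then
$B$ is a block of $\varepsilon\,kG$, which is Morita equivalent to
$e\,kG\,e=\bigoplus_{\gamma\in\Gamma}b\gamma$.

Each $\gamma\in\Gamma$ acts on $b$ as conjugation by some unit $u_\gamma\in b$.
The elements $u_\gamma^{-1}\gamma$ centralise $b$ and span a twisted group
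algebra $k_\alpha\Gamma$, and $e\,kG\,e\simeq b\otimes k_\alpha\Gamma$. As $k$
is algebraically closed, $k_\alpha\Gamma$ is a direct factor of
$k\widetilde\Gamma$, where $\widetilde\Gamma$ is a central extension of
$\Gamma$ by a finite cyclic group of order prime to $p$. Thus $B$ is Morita
equivalent to a block of $k\widetilde\Gamma$, and this block is cyclic because
it is representation-finite. If $p\nmid|G(k)|$, then $k\widetilde\Gamma$ is
semisimple, so $B$ is simple and hence a Nakayama algebra.

It remains to prove (b). The radical of $kN$, for $N$ normal in an
infinitesimal group scheme, need not be stable under conjugation, and simple
modules need not restrict to semisimple ones. The following lemma takes the
place of Clifford's theorem. It is closely related to Skryabin's projectivity
theorem for equivariant modules \cite{skryabin}, but admits a short direct
proof.

\begin{lma}\label{clifford}
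Let $H$ be an infinitesimal group scheme, $N$ a normal subgroup, and $S$ a
simple $kH$-module. Then the restriction of $S$ to $kN$ is a direct sum of
copies of a single indecomposable module.
\end{lma}

\begin{proof}
Choose a $kN$-linear surjection $\pi:S\to U$ with $U$ simple, and let
$\rho:kN\to\End_k(U)=M_s(k)$ be the corresponding representation. Define maps
\[
\tilde\rho:kN\to M_s(k[H]),\qquad \tilde\pi:S\to U\otimes k[H]
\]
by $\tilde\rho(a)(g)=\rho(gag^{-1})$ and $\tilde\pi(w)(g)=\pi(gw)$, where $g$
runs through the points of $H$ with values in commutative $k$-algebras. Both
maps are $H$-equivariant when $H$ acts on the coordinate ring $k[H]$ by right
translation. Moreover, $\tilde\rho$ is an algebra homomorphism and
$\tilde\pi(aw)=\tilde\rho(a)\tilde\pi(w)$. Since $S$ is simple, $\tilde\pi$ is
injective. Hence $S$ is a module over the image $A$ of $\tilde\rho$, and the
action map $A\otimes S\to S$ is $H$-equivariant.

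The algebra $k[H]$ is local, so evaluation at the identity is a surjection
$A\to M_s(k)$ with nilpotent kernel. Lift the matrix units of $M_s(k)$ to $A$.
Over a commutative local ring, any full system of $s\times s$ matrix units is
conjugate to the standard one, so the centraliser of the lifted system in
$M_s(k[H])$ consists of the scalar matrices. It follows that $A\simeq M_s(C)$,
where $C=A\cap k[H]$ is a commutative local algebra, stable under $H$.

A non-zero subspace of $k[H]$ that is stable under right translation contains a
function not vanishing at the identity. So $0$ and $C$ are the only $H$-stable
ideals of $C$. The Fitting ideals of the $C$-module $S$ commute with base
change and are preserved by semilinear automorphisms, and hence are $H$-stable.
Thus each of them is $0$ or $C$, which implies that $S$ is free over $C$
\cite[Proposition~20.8]{eisenbud}. Consequently, the $M_s(C)$-module $S$ is a
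direct sum of copies of the indecomposable module $C^s$.
\end{proof}

For the rest of this section, let $B$ be a representation-finite block of $kG$
with $n$ simple modules, and assume that some $B$-module is not projective over
$kG^0$. A self-injective algebra with radical square zero is a Nakayama
algebra, so we may assume that $\rad^2B\ne0$. Let $j\ge1$ be minimal such that
some $B$-module is not projective over $kG_{(j)}$, and put $N=G_{(j)}$. Every
$B$-module $M$ is projective over $kG_{(j-1)}$ and has complexity at most one
over $kN$. Lemma~\ref{period}(b) therefore gives
\begin{equation}\label{twoperiodic}
\Omega_{kN}^2M\simeq M\quad\text{in }\stmod kN.
\end{equation}

\begin{lma}\label{nosummand}
No simple $B$-module has a non-zero projective direct summand over $kN$.
\end{lma}

\begin{proof}
The class of $B$-modules that are projective over $kN$ is closed under
extensions, direct summands and $\Omega^{\pm1}$. By \eqref{nakayama}, it is
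also closed under $\tau^{\pm1}$. If it contained an indecomposable
non-projective module, it would thus contain all neighbours of that module in
the stable Auslander--Reiten quiver. This quiver is connected, so the class
would contain every $B$-module, contrary to the choice of $N$.

In particular, a simple $B$-module $S$ is not projective over $kN$. The simple
$kG^0$-summands of $S$ are conjugate under $G(k)$, which normalises $N$, so
none of them is projective over $kN$. The claim now follows from
Lemma~\ref{clifford}, applied to $H=G^0$.
\end{proof}

Let $W$ be the direct sum of the simple $B$-modules, and $J\subset kN$ the
annihilator of $W$. This is a $G$-stable ideal.

\begin{lma}\label{faithful}
If $X$ and $Y$ are $B$-modules annihilated by $J$, then
$\sthom_B(X,Y)=\Hom_B(X,Y)$.
\end{lma}

\begin{proof}
Consider the $G$-stable ideal $K=\{a\in kN\mid Ja=0\}$. If $K$ is not
nilpotent, then it contains a primitive idempotent $e$. In that case $J$
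annihilates $kNe$, so $kNe$ is a direct summand of $kN/J$. But $kN/J$ embeds in
a direct sum of copies of $W$, and $kNe$ is injective. This contradicts
Lemma~\ref{nosummand}.

So $K$ is nilpotent. For each simple $B$-module $S$, the submodule $KS$ is then
proper, and hence zero. Thus $K\subset J$.

Now let $X\to P\to Y$ be morphisms with $P$ projective. As $P$ is projective
over $kN$, the set of elements of $P$ annihilated by $J$ is $KP$. The image of
$X$ is therefore contained in $KP\subset JP$, and $JP$ maps to zero in $Y$.
\end{proof}

Let $P_1,\ldots,P_n$ be the indecomposable projective $B$-modules, and set
\[
\R=\{P_1/JP_1,\ldots,P_n/JP_n\}.
\]
Since $JP_i\subset\rad P_i$, these modules have simple and pairwise
non-isomorphic tops. By Lemma~\ref{faithful}, none of them is projective.

\begin{lma}\label{stable}
Up to isomorphism, the set $\R$ is stable under $\tau$.
\end{lma}

\begin{proof}
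The members of $\R$ are precisely the indecomposable projective modules over
$\bar A=kG/J\,kG$ that belong to $B$. Let $X\in\R$. The restriction of $X$ to
$kN$ is a projective $kN/J$-module, and $kG\otimes_{kN}(kN/J)\simeq\bar A$.
Hence $Y=kG\otimes_{kN}X$ is a projective $\bar A$-module. The natural
surjection $Y\to X$ splits, because $X$ is projective over $\bar A$.

Induction is exact and preserves projective modules, so \eqref{twoperiodic}
implies that $\Omega^2Y\simeq Y$ in $\stmod kG$. Therefore, the indecomposable
non-projective $B$-module $\Omega^2X$ is a direct summand of $Y$, and so it
lies in $\R$.

The automorphism $\nu$ in \eqref{nakayama} preserves $kN$ and permutes the
simple $B$-modules. Hence $\nu(J)=J$, and twisting by $\nu$ permutes $\R$.
Together with the previous paragraph, this proves the lemma.
\end{proof}

By Lemma~\ref{stable}, some $\tau$-orbit has at most $n$ elements. In the
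notation of Proposition~\ref{type}, this means that $r\le n=rm/(h-1)$.
Consequently, $\Delta$ is of type $A_m$. We number its vertices consecutively
by $1,\ldots,m$. Let $\E$ be the set of indecomposable non-projective
$B$-modules that lie over the end vertices $1$ and $m$. Equivalently, these are
the vertices of the stable Auslander--Reiten quiver at which at most one arrow
ends, so $\E$ is stable under $\tau$ and $\Omega$.

We finish the proof with two subadditive functions, in the manner of
\cite{hpr}. A $\tau$-invariant function $f$ on the stable Auslander--Reiten
quiver pulls back to a function on $\Z A_m$ with a constant value $f_i$ on the
$i$th row. We put $f_0=f_{m+1}=0$.

\begin{lma}\label{rim}
Every simple $B$-module belongs to $\E$.
\end{lma}

\begin{proof}
Define $f(X)=\sum_{Y\in\R}[Y,X]$. This function is $\tau$-invariant by
Lemma~\ref{stable}. If $JX=0$, then Lemma~\ref{faithful} gives
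\begin{equation}\label{length}
f(X)=\sum_{i=1}^n\dim_k\Hom_B(P_i,X)=\operatorname{length}(X).
\end{equation}
By \eqref{mesh1}, we have
\begin{equation}\label{concave}
2f_i\ge f_{i-1}+f_{i+1}\qquad\text{for }1\le i\le m,
\end{equation}
with strict inequality whenever a member of $\R$ lies over $i$. Since $f$ is
non-negative and not identically zero, it follows that $f_i\ge1$ for
$1\le i\le m$.

Suppose that a simple module $S$ lies over a vertex $i$ with $1<i<m$. Then
$f_i=1$ by \eqref{length}, and repeated use of \eqref{concave} shows that
$f_1=\cdots=f_m=1$. By \eqref{length} again, every member of $\R$ is simple, so
$S\in\R$. But then \eqref{concave} is strict at $i$, which is impossible.
\end{proof}

Now define $g(X)=\sum_{Y\in\E}[X,Y]$. This function is $\tau$-invariant too,
and \eqref{mesh2} gives
\[
2g_i-g_{i-1}-g_{i+1}=
\begin{cases}2&\text{if }i\in\{1,m\},\\0&\text{if }1<i<m.\end{cases}
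\]
The unique solution is $g_1=\cdots=g_m=2$ if $m\ge2$, and $g_1=1$ if $m=1$. In
either case, $g\le2$.

Let $P$ be the projective cover of a simple $B$-module $S$, and
$X=\rad P=\Omega S$. By Lemma~\ref{rim}, the set $\E$ contains $X$ as well as
all simple $B$-modules. If $X$ is not simple, it follows that
\[
[X,X]+[X,W]\le g(X)\le2,
\]
so $[X,W]\le1$. As $X$ has no non-zero projective summand and $W$ is
semisimple, we have $\sthom_B(X,W)=\Hom_B(X,W)$. Thus $\rad P$ has a simple top
for every indecomposable projective $B$-module $P$. By induction, so has every
non-zero power $\rad^iP$, and $P$ is uniserial. Since $B$ is self-injective, it
is a Nakayama algebra. Theorem~\ref{finite} is proved.

\section{Proof of Theorem~\ref{wild}}

Throughout this section, $p$ is odd. Let $\g$ be the restricted Lie algebra
with basis $h,u,v,z$, in which $z$ is central and
\begin{gather*}
[h,u]=u,\qquad [h,v]=v,\qquad [u,v]=0,\\
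h^{[p]}=h,\qquad u^{[p]}=z,\qquad v^{[p]}=0,\qquad z^{[p]}=z.
\end{gather*}
These values define a $p$-map, since $(\operatorname{ad}h)^p=\operatorname{ad}h$
and $(\operatorname{ad}u)^2=(\operatorname{ad}v)^2=0$. The assignment
\[
\gamma:\quad h\mapsto h+z,\qquad u\mapsto u+v,\qquad v\mapsto v,\qquad
z\mapsto z
\]
preserves the bracket and the $p$-map, and is an automorphism of order $p$. Let
$G^0$ be the group scheme of height one with Lie algebra $\g$, and
$G=G^0\rtimes\langle\gamma\rangle$. Then $kG$ is the skew group algebra of
$\langle\gamma\rangle$ over the restricted enveloping algebra of $\g$, and has
dimension $p^5$.

The element $z$ is central in $kG$ and satisfies $z^p=z$. Hence
\[
B=kG/(z-1)\qquad\text{and}\qquad b=kG^0/(z-1)
\]
are direct factors of $kG$ and $kG^0$, respectively. In $B$, we have $h^p=h$,
$u^p=\gamma^p=1$, $v^p=0$ and
\begin{equation}\label{weights}
hu=u(h+1),\qquad hv=v(h+1),\qquad h\gamma=\gamma(h-1).
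\end{equation}

\begin{lma}\label{basic}
There are isomorphisms $B\simeq M_p(\Lambda)$ and $b\simeq M_p(k[x]/(x^p))$.
The algebra $\Lambda$ is local, of dimension $p^2$.
\end{lma}

\begin{proof}
For $i\in\mathbb{F}_p$, let $e_i$ be the primitive idempotent of
$k[h]/(h^p-h)$ with $he_i=ie_i$. By \eqref{weights}, conjugation by the unit
$u$ permutes these idempotents cyclically. So $B\simeq M_p(e_0Be_0)$ and
$b\simeq M_p(e_0be_0)$. The Poincar\'e--Birkhoff--Witt theorem and
\eqref{weights} show that the elements
\[
e_0\,u^{j-i}v^i\gamma^j,\qquad 0\le i,j<p,
\]
form a basis of $e_0Be_0$, and that those with $j=0$ form a basis of
$e_0be_0$.

Put $x=u^{-1}v$ and $t=u\gamma$. Both elements commute with $h$, and
\[
t^j=u(u+v)\cdots(u+(j-1)v)\,\gamma^j=\prod_{l=0}^{j-1}(1+lx)\cdot u^j\gamma^j .
\]
Hence the elements $e_0x^it^j$, $0\le i,j<p$, also form a basis of $e_0Be_0$,
and $e_0be_0\simeq k[x]/(x^p)$. Since $txt^{-1}=(u+v)^{-1}v$, we have
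\begin{equation}\label{relations}
x^p=0,\qquad tx=x(1+x)^{-1}t,\qquad
t^p=\prod_{l\in\mathbb{F}_p}(1+lx)=1-x^{p-1}.
\end{equation}
The algebra defined by the relations \eqref{relations} is spanned by the $p^2$
monomials $x^it^j$, so it is isomorphic to $e_0Be_0$. Writing the second
relation as $(1+x)tx=xt$ and substituting $t=1+y$ gives the presentation of
$\Lambda$. Finally, $x\Lambda=\Lambda x$ is a nilpotent ideal with quotient
$k[y]/(y^p)$, so $\Lambda$ is local.
\end{proof}

Thus $B$ is a block of $kG$ with a unique simple module $S$. This module has
dimension $p$ and is not projective.

\begin{lma}
The block $B$ is of wild representation type.
\end{lma}

\begin{proof}
As $p\ge3$, the defining relations of $\Lambda$ hold in the commutative algebra
$k[x,y]/(x^2,xy^2,y^3)$. This algebra is therefore a quotient of $\Lambda$, and
it is wild by \cite{ringel}.
\end{proof}

\begin{lma}\label{complexity}
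The $kG$-module $S$ has complexity one.
\end{lma}

\begin{proof}
The fixed points of $\gamma$ in $\g$ form the subalgebra $kv\oplus kz$. Let $H$
be the subgroup of $G$ whose group algebra is generated by $v$, $z$ and
$\gamma$. An abelian subgroup $C$ of $G$ decomposes as $C^0\times C(k)$. If
$C(k)$ is trivial, then $C\subset G^0$. If not, then
$C(k)=\langle\gamma\rangle$, so the Lie algebra of $C^0$ is fixed by $\gamma$.
As $C^0$ has height at most one, this implies that $C\subset H$. By
Proposition~\ref{detect}, it suffices to show that $S$ has complexity at most
one over $kG^0$ and over $kH$.

Over $kG^0$, the module $S$ belongs to the block $b\simeq M_p(k[x]/(x^p))$,
which is representation-finite.

To restrict to $kH$, note that $vB=Bv$ is a nilpotent ideal, so $vS=0$. The $p$
eigenspaces $e_iS$ of $h$ are one-dimensional and, by \eqref{weights}, $\gamma$
permutes them cyclically. Hence $S$ is free of rank one over
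$k\langle\gamma\rangle$. Thus $S\simeq Q/vQ$ over $kH$, where
\[
Q=kH/(z-1)\simeq k[v]/(v^p)\otimes k\langle\gamma\rangle
\]
is a projective $kH$-module. This gives the bounded projective resolution
\[
\cdots\xrightarrow{\;v\;}Q\xrightarrow{\;v^{p-1}\;}Q\xrightarrow{\;v\;}Q
\longrightarrow S\longrightarrow0.\qedhere
\]
\end{proof}

Every $B$-module is an iterated extension of copies of $S$, and so has
complexity at most one by Lemma~\ref{complexity}. By Lemma~\ref{period}(a),
every indecomposable non-projective $B$-module is periodic. This proves
Theorem~\ref{wild}.

\section{Proof of Corollary~\ref{drf}}

By \cite[Theorem~5.1]{di20}, a ring-indecomposable self-injective Nakayama
algebra with $n$ simple modules and Loewy length $\ell\ge2$ is
$d$-representation-finite if and only if the divisibility condition in
Corollary~\ref{drf}(a) holds. In view of Theorem~\ref{finite}, it remains to
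consider a block $B$ that is Morita equivalent to a block of a finite group
with cyclic defect group $D\ne1$. We include the short argument; see also
\cite{kringeland}.

In this case, $n$ divides $p-1$, and $B$ is Morita equivalent to the algebra of
a Brauer tree with $n$ edges and exceptional multiplicity $a=(|D|-1)/n$. By
\cite[Theorem~4.2]{rickard}, $B$ is derived equivalent to the symmetric
Nakayama algebra with $n$ simple modules and Loewy length $an+1$. The two
algebras therefore have triangle equivalent stable categories, and one is
$d$-representation-finite if and only if the other is. According to
\cite[Theorem~1.1]{dk}, this happens precisely when $a=1$ and $d=2n-1$, or
\[
(a,n,d)\in\{(1,3,2),(1,6,2),(2,3,2)\}.
\]
If $a=1$, then $|D|=n+1\le p$, so $|D|=p$ and $n=p-1$. This excludes $(1,3,2)$,
and leaves the cases $(n,d)=(p-1,2p-3)$ and $(p,n,d)=(7,6,2)$. The triple
$(2,3,2)$ corresponds to $|D|=p=7$, $n=3$ and $d=2$. These are the cases listed
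in Corollary~\ref{drf}(b).

\section{Examples}

We conclude with examples of the second case of Theorem~\ref{finite}. They show
that, in contrast with Corollary~\ref{drf}(b), every value of $d$ occurs in
every characteristic. We do not determine all pairs $(n,\ell)$ that are
realised by Nakayama blocks.

Let $q>1$ be a power of $p$, and $U$ the group scheme with $kU=k[x]/(x^q)$,
where $x$ is primitive. For $n\ge1$, let the group scheme $\mu_n$ of $n$th
roots of unity act on $U$ so that $x$ has weight one.

\begin{prop}
The group algebra of $U\rtimes\mu_n$ is a ring-indecomposable self-injective
Nakayama algebra with $n$ simple modules and Loewy length $q$. For $d\ge2$ and
$n=q(d-1)+2$, it is $d$-representation-finite.
\end{prop}

\begin{proof}
The modules of $U\rtimes\mu_n$ are the $\Z/n\Z$-graded $k[x]/(x^q)$-modules,
where $\deg x=1$. These are the representations of the cyclic quiver with $n$
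vertices in which all paths of length $q$ vanish. The second assertion follows
from Corollary~\ref{drf}(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{asashiba}
H.~Asashiba, \emph{The derived equivalence classification of
representation-finite selfinjective algebras}, J. Algebra \textbf{214} (1999).

\bibitem{blr}
O.~Bretscher, C.~L\"aser and C.~Riedtmann, \emph{Selfinjective and simply
connected algebras}, Manuscripta Math. \textbf{36} (1981/82).

\bibitem{dade}
E.~C. Dade, \emph{Blocks with cyclic defect groups}, Ann. of Math. (2)
\textbf{84} (1966).

\bibitem{di20}
E.~Darp\"o and O.~Iyama, \emph{$d$-representation-finite self-injective
algebras}, Adv. Math. \textbf{362} (2020).

\bibitem{dk}
E.~Darp\"o and T.~Kringeland, \emph{Classification of the
$d$-representation-finite symmetric $k$-algebras of finite representation
type}, arXiv preprint (2021).

\bibitem{eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
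Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{eh08}
K.~Erdmann and T.~Holm, \emph{Maximal $n$-orthogonal modules for selfinjective
algebras}, Proc. Amer. Math. Soc. \textbf{136} (2008).

\bibitem{f95}
R.~Farnsteiner, \emph{Periodicity and representation type of modular Lie
algebras}, J. Reine Angew. Math. \textbf{464} (1995).

\bibitem{f05}
R.~Farnsteiner, \emph{Block representation type of Frobenius kernels of smooth
groups}, J. Reine Angew. Math. \textbf{586} (2005).

\bibitem{f07}
R.~Farnsteiner, \emph{Tameness and complexity of finite group schemes}, Bull.
Lond. Math. Soc. \textbf{39} (2007).

\bibitem{f13}
R.~Farnsteiner, \emph{Complexity, periodicity and one-parameter subgroups},
Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{fv00}
R.~Farnsteiner and D.~Voigt, \emph{On cocommutative Hopf algebras of finite
representation type}, Adv. Math. \textbf{155} (2000).

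\bibitem{fp86}
E.~M. Friedlander and B.~J. Parshall, \emph{Support varieties for restricted
Lie algebras}, Invent. Math. \textbf{86} (1986).

\bibitem{fp05}
E.~M. Friedlander and J.~Pevtsova, \emph{Representation-theoretic support
spaces for finite group schemes}, Amer. J. Math. \textbf{127} (2005); erratum,
ibid. \textbf{128} (2006).

\bibitem{fs97}
E.~M. Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over
a field}, Invent. Math. \textbf{127} (1997).

\bibitem{hpr}
D.~Happel, U.~Preiser and C.~M. Ringel, \emph{Vinberg's characterization of
Dynkin diagrams using subadditive functions with application to DTr-periodic
modules}, Lecture Notes in Math. 832, Springer, 1980.

\bibitem{iyama}
O.~Iyama, \emph{Higher-dimensional Auslander--Reiten theory on maximal
orthogonal subcategories}, Adv. Math. \textbf{210} (2007).

\bibitem{jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition,
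American Mathematical Society, 2003.

\bibitem{janusz}
G.~J. Janusz, \emph{Indecomposable modules for finite groups}, Ann. of Math.
(2) \textbf{89} (1969).

\bibitem{kringeland}
T.~Kringeland, \emph{Higher cluster-tilting modules for blocks of finite
groups}, arXiv:2611.26445.

\bibitem{kupisch}
H.~Kupisch, \emph{Unzerlegbare Moduln endlicher Gruppen mit zyklischer
$p$-Sylow-Gruppe}, Math. Z. \textbf{108} (1969).

\bibitem{rickard}
J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl.
Algebra \textbf{61} (1989).

\bibitem{riedtmann}
C.~Riedtmann, \emph{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und
zur\"uck}, Comment. Math. Helv. \textbf{55} (1980).

\bibitem{ringel}
C.~M. Ringel, \emph{The representation type of local algebras}, Lecture Notes
in Math. 488, Springer, 1975.

\bibitem{skryabin}
S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans.
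Amer. Math. Soc. \textbf{359} (2007).

\end{thebibliography}

\end{document}
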